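\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\op}{\boldsymbol{\rho}}
\newcommand{\opp}{\boldsymbol{p}}
\newcommand{\opm}{\mathsf m}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\Nrm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\weight}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{\textbf{#1.}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

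\title[A short proof of the $L^2$ rate of convergence]{A Short Proof of the $L^2$ Rate of Convergence from the Hartree to the Vlasov--Poisson Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{81Q20, 35Q55, 35Q83}
\keywords{semiclassical limit, Hartree equation, Vlasov--Poisson equation, Kohn--Nirenberg quantization}

\begin{document}

\begin{abstract}
Chong, Lafleche and Saffirio proved that the Wigner transform of a solution of the Hartree equation with Coulomb interaction converges in $L^2$, at rate $\hbar$, to a regular solution $f$ of the Vlasov--Poisson equation. We give a short proof of their theorem by comparing the square root of the density operator with the Kohn--Nirenberg quantization $w$ of $\sqrt f$. The spatial density of $ww^*$ is exactly that of $f$, so no auxiliary dynamics and no propagation of quantum regularity are needed. The commutator estimates are proved directly, and the constants are explicit in terms of one Sobolev norm of $\sqrt f$.
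\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

This note concerns the semiclassical limit of the Hartree equation in dimension three, for the repulsive or attractive interaction $K(x)=\pm1/(4\pi|x|)$. With $h=2\pi\hbar$, the equation reads
\begin{equation}\label{eq:Hartree}
i\hbar\,\partial_t\op=[H_{\op},\op],\qquad H_{\op}=-\tfrac{\hbar^2}{2}\Delta+V_{\op},\qquad \op(0)=\op^\init .
\end{equation}
The unknown $\op$ is a nonnegative trace class operator on $L^2(\R^3)$. Its spatial density is $\rho(x)=\diag(\op)(x):=h^3\op(x,x)$, and $V_{\op}=K*\rho$. The limit is the Vlasov--Poisson equation
\begin{equation}\label{eq:Vlasov}
\partial_tf+\xi\cdot\nabla_xf+E_f\cdot\nabla_\xi f=0,\qquad f(0)=f^\init\ge0,
\end{equation}
where $\rho_f=\int f\dd\xi$, $V_f=K*\rho_f$ and $E_f=-\nabla V_f$.

Weak convergence from \eqref{eq:Hartree} to \eqref{eq:Vlasov} goes back to Lions and Paul \cite{LionsPaul} and to Markowich and Mauser \cite{MM}. Rates were first found for regular interactions, see for instance \cite{APPP,BPSS,GP}. For the Coulomb potential, they were obtained in a transport pseudo-distance in \cite{Laf} and in Schatten norms in \cite{Saf,LS}. In particular, Lafleche and Saffirio \cite{LS} reached the rate $\hbar$ in trace norm and $\hbar^{3/4-\varepsilon}$ in $L^2$. The rate $\hbar$ in $L^2$ is due to Chong, Lafleche and Saffirio \cite{CLS}, who introduced a stability estimate for square roots of solutions. Recent works treat other settings: magnetic fields \cite{CY}, positive density \cite{Smith}, and small data with short-range interactions \cite{HH}.

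Our purpose is to simplify the proof of the main theorem of \cite{CLS}. The only earlier proof we know is the original one, which is reviewed in \cite{LSreview}. We keep its central idea, the use of square roots, and we change the operator to which $\sqrt{\op}$ is compared. No estimate of \cite{CLS} or \cite{LS} is assumed. Besides textbook analysis, we use only the well-posedness results recalled in Section~\ref{sec:solutions}.

\subsection{Notations}

\subsubsection{Functional spaces}
We write $z=(x,\xi)\in\R^6$ and $\weight\xi=(1+|\xi|^2)^{1/2}$. As in \cite{CLS}, we set
\[
\Nrm{a}{W^{k,p}_n}^2=\sum_{|\alpha|\le k}\Nrm{\weight\xi^n\partial_z^\alpha a}{L^p}^2,\qquad H^k_n=W^{k,2}_n,\qquad \Nrm{A}{\cL^p}^p=h^3\Tr|A|^p,
\]
and $\Nrm{A}{\cL^\infty}$ is the operator norm. The scalar product of $\cL^2$ is $\langle A,B\rangle=h^3\Tr(A^*B)$. Operators are identified with their kernels, so that for $A,B\in\cL^2$,
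\begin{equation}\label{eq:diag}
\diag(AB^*)(x)=h^3\int A(x,y)\overline{B(x,y)}\dd y .
\end{equation}
We put $\opp=-i\hbar\nabla$ and $\opm=1+|\opp|^2$. Except in Section~\ref{sec:regularity}, $C$ denotes absolute constants.

\subsubsection{Weyl quantization and Wigner transform}
The Weyl quantization of $a\in L^2(\R^6)$ has kernel
\[
\op_a(x,y)=h^{-3}\int e^{i(x-y)\cdot\xi/\hbar}\,a(\tfrac{x+y}2,\xi)\dd\xi .
\]
The map $a\mapsto\op_a$ is unitary from $L^2$ onto $\cL^2$. Its inverse is the Wigner transform $A\mapsto f_A$.

\subsubsection{Solutions}\label{sec:solutions}
Solutions of \eqref{eq:Hartree} are taken in the sense of Castella \cite{Castella}, who constructs them globally for trace class data. Thus $\op(t)=\sum_j\lambda_j|\psi_j(t)\rangle\langle\psi_j(t)|$, where the $\lambda_j\ge0$ are constant and summable, and the $\psi_j\in C^0(\R_+,L^2)$ are orthonormal and solve $i\hbar\,\partial_t\psi_j=H_{\op}\psi_j$ in $H^{-2}$. In particular, all Schatten norms of $\op$ are conserved.

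For \eqref{eq:Vlasov}, suppose that $\weight\xi^nf^\init\in L^\infty$ for some $n>3$ and $\weight\xi^{n_1}f^\init\in L^1$ for some $n_1>6$. By Lions and Perthame \cite{LP}, there is a global weak solution with $\rho_f\in L^\infty_{\mathrm{loc}}(\R_+,L^1\cap L^\infty)$. By Loeper \cite{Loeper}, it is unique in this class. This is the solution considered below.

\subsection{Main result}
We prove the following statement, which is \cite[Theorem~1.1]{CLS}.

\begin{theorem}\label{thm:main}
Let $\op\ge0$ solve \eqref{eq:Hartree} with $\op^\init\in\cL^1\cap\cL^\infty$, and let $f\ge0$ solve \eqref{eq:Vlasov} with
\[
\sqrt{f^\init}\in W^{4,\infty}_4\cap H^4_4 .
\]
Let $\cC_\infty>0$ be an upper bound for $\Nrm{\op^\init}{\cL^\infty}$ and $\Nrm{f^\init}{L^\infty}$. There are functions $\Lambda,C_1,C_2\in C^0(\R_+,\R_+)$, determined by $f^\init$ and $\cC_\infty$ alone, such that for all $\hbar>0$ and $t\ge0$,
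\begin{equation}\label{eq:main}
\Nrm{f_{\op}-f}{L^2}\le\cC_\infty^{\frac12}\Big(\big\lVert f_{\sqrt{\op^\init}}-\sqrt{f^\init}\big\rVert_{L^2}+C_1(t)\,\hbar\Big)e^{\Lambda(t)}+C_2(t)\,\hbar .
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CLS}, it is also assumed that $f^\init\in W^{4,\infty}_4\cap H^4_4$ and that $f^\init$ has a finite velocity moment of order $n_1>6$. Both properties follow from the assumption on $\sqrt{f^\init}$, with $n_1=8$.
\end{remark}

\subsubsection{Strategy}
The proof in \cite{CLS} compares $\sqrt{\op}$ with the square root of a second nonnegative operator. This operator is built from a T\"oplitz quantization at time zero and then evolved by a linear Schr\"odinger flow. One must then propagate its regularity uniformly in $\hbar$, and show through weighted operator estimates that its density stays close to $\rho_f$.

Both tasks disappear if the comparison operator is allowed to be non-self-adjoint. We use the Kohn--Nirenberg quantization
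\[
\Op(a)(x,y)=h^{-3}\int e^{i(x-y)\cdot\xi/\hbar}\,a(x,\xi)\dd\xi .
\]
Plancherel's theorem in $y$, at fixed $x$, gives
\begin{equation}\label{eq:Plancherel}
\diag\big(\Op(a)\Op(a)^*\big)=\int|a|^2\dd\xi,\qquad \Nrm{\Op(a)}{\cL^2}=\Nrm{a}{L^2}.
\end{equation}
Hence, at every time,
\begin{equation}\label{eq:exact}
w:=\Op(\sqrt f\,)\quad\text{satisfies}\quad\diag(ww^*)=\rho_f .
\end{equation}
There is no error on the density, and the regularity of $w$ is read off from that of $\sqrt f$. We will run Gr\"onwall's argument directly on $\Nrm{\sqrt{\op}-w}{\cL^2}$.

The following rules are immediate from the definition of $\Op$:
\begin{equation}\label{eq:rules}
\begin{gathered}
\varphi(x)\Op(a)=\Op(\varphi(x)a),\qquad \Op(a)\,\varphi(\opp)=\Op(\varphi(\xi)a),\\
[x,\Op(a)]=i\hbar\Op(\nabla_\xi a),\qquad [|\opp|^2,\Op(a)]=-\Op(2i\hbar\,\xi\cdot\nabla_xa+\hbar^2\Delta_xa).
\end{gathered}
\end{equation}
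The only other symbolic calculus we need is the next lemma, proved in Section~\ref{sec:symbols}.

\begin{lem}\label{lem:symbols}
For every $a\in H^4(\R^6)$,
\begin{align}
\Nrm{\Op(a)}{\cL^\infty}&\le C\Nrm{a}{H^4},\label{eq:bounded}\\
\Nrm{\Op(a)-\op_a}{\cL^2}&\le C\hbar\Nrm{a}{H^2},\label{eq:Weyl}\\
\Nrm{\Op(a)^2-\op_{a^2}}{\cL^2}&\le C\hbar\Nrm{a}{H^4}^2.\label{eq:square}
\end{align}
\end{lem}

Non-self-adjoint square roots of density operators are familiar in quantum information, where they are called purifications \cite{Uhlmann}. See \cite{LW} for a recent use in mean-field limits. Likewise, $\sqrt f$ is a Koopman--von Neumann wave function, and the link between such functions and Wigner transforms is discussed in \cite{BCZR}.

\subsubsection{A version with explicit constants}
Theorem~\ref{thm:main} will follow from the estimate below and from the regularity of solutions of \eqref{eq:Vlasov}.

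\begin{theorem}\label{thm:explicit}
Let $\hbar\le1$. Let $\op\ge0$ solve \eqref{eq:Hartree} with $\op^\init\in\cL^1\cap\cL^\infty$, and let $f\ge0$ solve \eqref{eq:Vlasov} on $[0,T]$. Suppose that
\[
\Nrm{\op^\init}{\cL^\infty}\le M^2,\qquad\sup_{t\in[0,T]}\Nrm{\sqrt{f(t)}}{H^4_2}\le N,
\]
and put $\varepsilon=\Nrm{f_{\sqrt{\op^\init}}-\sqrt{f^\init}}{L^2}$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:explicit}
\Nrm{f_{\op}-f}{L^2}\le(M+CN)\big(\varepsilon+C\hbar N(1+t+tN^2)\big)e^{CtN(M+N)}+C\hbar N^2 .
\end{equation}
\end{theorem}

\section{Stability estimates}

\subsection{Classical case}
As a guide, we recall the mechanism of \cite[Theorem~2.1]{CLS}. If $g_1^2$ and $g_2^2$ solve \eqref{eq:Vlasov} and $u=g_1-g_2$, the difference of their densities is
\[
2\int u\,g_2\dd\xi+\int u^2\dd\xi .
\]
The first term is $O(\Nrm{u}{L^2})$ in $L^2_x$, and its contribution to $\dt\Nrm{u}{L^2}^2$ is estimated by duality with $u\in L^2$. The second is $O(\Nrm{u}{L^2}^2)$ in $L^1_x$, and its contribution is estimated by duality with $u\in L^\infty$. Thanks to \eqref{eq:exact}, the same splitting applies without remainder to a quantum solution and a classical one.

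\subsection{Quantum case}

\begin{prop}\label{prop:stability}
Under the assumptions of Theorem~\ref{thm:explicit}, let $v=\sqrt{\op}$, $w=\Op(\sqrt f\,)$ and $u=v-w$. Then, for $t\in[0,T]$,
\[
\Nrm{u(t)}{\cL^2}\le\big(\Nrm{u(0)}{\cL^2}+C\hbar t(N+N^3)\big)e^{CtN(M+N)} .
\]
\end{prop}

\begin{proof}
Let $g=\sqrt f$. Since $H^2(\R^3)\subset L^\infty$, the $x$-derivatives of $g$ of order at most two are bounded by $CN$ in $L^2\cap L^\infty_xL^2_\xi$. The Leibniz rule gives $\Nrm{\rho_f}{H^2}\le CN^2$, and therefore
\begin{equation}\label{eq:field}
\Nrm{\rho_f}{L^\infty}+\Nrm{\nabla^2V_f}{L^\infty}\le C\Nrm{\widehat{\rho_f}}{L^1}\le CN^2 .
\end{equation}
As $\rho_f$ is also integrable, $E_f$ is bounded and Lipschitz. So $f$ and $g$ are constant along characteristics, and
\[
\partial_tg=-\xi\cdot\nabla_xg+\nabla V_f\cdot\nabla_\xi g\in L^\infty([0,T],L^2).
\]

\step{Step 1. The equation for $w$}
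Let $H_f=\frac12|\opp|^2+V_f$ and $R=\partial_tw-\frac1{i\hbar}[H_f,w]$. By \eqref{eq:rules},
\[
R=\frac{\hbar}{2i}\Op(\Delta_xg)+\frac1{i\hbar}B,
\]
where $B$ has kernel
\[
B(x,y)=\big(V_f(y)-V_f(x)-\nabla V_f(x)\cdot(y-x)\big)\,w(x,y).
\]
By Taylor's formula, $|B(x,y)|\le C\Nrm{\nabla^2V_f}{L^\infty}|x-y|^2|w(x,y)|$. Moreover, $|x-y|^2w(x,y)$ is the kernel of $-\hbar^2\Op(\Delta_\xi g)$. Thus \eqref{eq:Plancherel} and \eqref{eq:field} give
\begin{equation}\label{eq:residual}
\Nrm{R}{\cL^2}\le C\hbar(N+N^3).
\end{equation}

\step{Step 2. The derivative of the distance}
Set
\[
S=\partial_tw-\tfrac1{i\hbar}[H_{\op},w]=R-\tfrac1{i\hbar}[K*(\rho-\rho_f),w].
\]
We claim that $\Nrm{u}{\cL^2}^2$ is absolutely continuous in time, with
\begin{equation}\label{eq:energy}
\frac12\dt\Nrm{u}{\cL^2}^2=-\re\langle u,S\rangle .
\end{equation}
Formally, this holds because $\partial_tu=\frac1{i\hbar}[H_{\op},u]-S$. We check that it requires no regularity of $\op$; in this step only, bounds may depend on $\hbar$.

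The potential $V_{\op}$ is bounded in $L^2+L^\infty$, so $H_{\op}$ maps $H^2$ to $L^2$ and $L^2$ to $H^{-2}$, uniformly in time. In particular, each $\psi_j$ is Lipschitz with values in $H^{-2}$. By \eqref{eq:rules}, the operators $\opm w$, $w\opm$ and $\partial_tw$ are bounded in $\cL^2$ on $[0,T]$. Hence $S$ is bounded in $\cL^2$, and $w$ and $w^*$ are uniformly bounded from $L^2$ to $H^2$. The product rule, in the duality between $H^{-2}$ and $H^2$, then gives
\[
\dt\langle\psi_j,w\psi_j\rangle_{L^2}=\langle\psi_j,S\psi_j\rangle_{L^2}.
\]
We multiply by $h^3\sqrt{\lambda_j}$, integrate in time and sum over $j$. The sum converges absolutely by the Cauchy--Schwarz inequality, and we obtain $\dt\langle v,w\rangle=\langle v,S\rangle$. Next, $\Nrm{v}{\cL^2}$ is constant, and $\frac12\dt\Nrm{w}{\cL^2}^2=\re\langle w,S\rangle$ because $\langle w,[H_{\op},w]\rangle$ is real. Expanding $\Nrm{v-w}{\cL^2}^2$ proves \eqref{eq:energy}.

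\step{Step 3. Gr\"onwall's argument}
Since $\rho=\diag(vv^*)$ and $\rho_f=\diag(ww^*)$, we have
\[
\rho-\rho_f=\sigma_1+\sigma_2,\qquad\sigma_1=2\re\diag(uw^*),\qquad\sigma_2=\diag(uu^*).
\]
The Cauchy--Schwarz inequality in \eqref{eq:diag} gives $|\sigma_1|\le2\sqrt{\rho_f\,\sigma_2}$. Together with \eqref{eq:field} and \eqref{eq:bounded}, this yields
\[
\Nrm{\sigma_2}{L^1}=\Nrm{u}{\cL^2}^2,\qquad\Nrm{\sigma_1}{L^2}\le CN\Nrm{u}{\cL^2},\qquad\Nrm{u}{\cL^\infty}\le M+CN .
\]
By \eqref{eq:energy}, \eqref{eq:residual} and Lemma~\ref{lem:commutators} below,
\begin{align*}
\frac12\dt\Nrm{u}{\cL^2}^2
&\le\Nrm{u}{\cL^2}\Nrm{R}{\cL^2}+\tfrac1\hbar\Nrm{u}{\cL^2}\Nrm{[K*\sigma_1,w]}{\cL^2}+\tfrac1\hbar\Nrm{u}{\cL^\infty}\Nrm{[K*\sigma_2,w]}{\cL^1}\\
&\le C\hbar(N+N^3)\Nrm{u}{\cL^2}+CN(M+N)\Nrm{u}{\cL^2}^2 .
\end{align*}
Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Two semiclassical inequalities for commutators}
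The first inequality below is the counterpart of \cite[Lemma~2.1]{CLS}, and we follow the proof given there. The second replaces \cite[Theorem~4.1]{LS}. That result builds on \cite[Lemma~3.1]{PRSS}, where the potential is decomposed into Gaussians. We use instead an exact formula for the difference quotient of $1/|x|$. As in \cite{BPSS}, we insert $\opm^{-1}\opm$ to pass from trace norms to Hilbert--Schmidt norms.

\begin{lem}\label{lem:commutators}
Let $\hbar\le1$, $g\in H^4_2$, $w=\Op(g)$ and $\sigma\in L^1(\R^3)$. Then
\begin{align}
\Nrm{[K*\sigma,w]}{\cL^2}&\le C\hbar\Nrm{\sigma}{L^2}\Nrm{g}{H^2},\label{eq:HS}\\
\Nrm{[K*\sigma,w]}{\cL^1}&\le C\hbar\Nrm{\sigma}{L^1}\Nrm{g}{H^4_2}.\label{eq:trace}
\end{align}
\end{lem}

\begin{proof}
Both bounds rest on the following observation. Let $A=\Op(a)$ and $3\le q\le\infty$, and let $A_\mu$ be the operator with kernel $\mu(x,y)A(x,y)$. Then
\begin{equation}\label{eq:multiplier}
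\Nrm{A_\mu}{\cL^2}\le C\Nrm{a}{H^1}\sup_y\Nrm{\mu(x,x-y)}{L^q_x}.
\end{equation}
Indeed, $F(x,y):=A(x,x-y)$ is a rescaled Fourier transform of $a$ in $\xi$, so
\[
h^3\int\Nrm{F(\cdot,y)}{H^1}^2\dd y\le\Nrm{a}{H^1}^2 .
\]
It remains to apply, at fixed $y$, H\"older's inequality and the embedding $H^1(\R^3)\subset L^r$, where $\frac1r=\frac12-\frac1q\in[\frac16,\frac12]$.

Let $D_j=\Op(\partial_{\xi_j}g)$, so that $(x_j-y_j)\,w(x,y)=i\hbar D_j(x,y)$.

\step{Hilbert--Schmidt estimate}
With $V=K*\sigma$, the kernel of $[V,w]$ is
\[
i\hbar\sum_j\mu_j(x,y)D_j(x,y),\qquad\mu_j(x,y)=\int_0^1\partial_jV(x-\theta(x-y))\dd\theta .
\]
By the Minkowski and Hardy--Littlewood--Sobolev inequalities,
\[
\Nrm{\mu_j(x,x-y)}{L^6_x}\le\Nrm{\nabla V}{L^6}\le C\Nrm{\sigma}{L^2}.
\]
So \eqref{eq:HS} follows from \eqref{eq:multiplier} with $q=6$.

\step{Trace norm estimate}
Since $K*\sigma$ is a superposition of translates of $K$, it suffices to bound $[\,|x-x_0|^{-1},w]$ by $C\hbar\Nrm{g}{H^4_2}$ in $\cL^1$. Translating $g$, we may take $x_0=0$. We start from the identity
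\[
\frac1{|y|}-\frac1{|x|}=\frac{(x-y)\cdot(x+y)}{|x|\,|y|\,(|x|+|y|)}=(x-y)\cdot\frac{x+y}{|x|\,|y|}\int_0^\infty e^{-s|x|}e^{-s|y|}\dd s .
\]
In terms of the multiplication operators $Y_s=|x|^{-1}e^{-s|x|}$ and $\chi_{s,j}=x_jY_s$, it gives
\begin{equation}\label{eq:Laplace}
[\,|x|^{-1},w]=-i\hbar\sum_j\int_0^\infty\big(\chi_{s,j}D_jY_s+Y_sD_j\chi_{s,j}\big)\dd s .
\end{equation}
Each term is a product of two Hilbert--Schmidt operators:
\[
\chi_{s,j}D_jY_s=(\chi_{s,j}D_j\opm)(\opm^{-1}Y_s),\qquad Y_sD_j\chi_{s,j}=(Y_s\opm^{-1})(\opm D_j\chi_{s,j}).
\]
By \eqref{eq:Plancherel} and \eqref{eq:rules},
\[
\Nrm{\opm^{-1}Y_s}{\cL^2}=\Nrm{Y_s\opm^{-1}}{\cL^2}=\Nrm{Y_s}{L^2}\Nrm{\weight\xi^{-2}}{L^2}=Cs^{-1/2}.
\]
By \eqref{eq:rules}, the symbols of $D_j\opm$ and $\opm D_j$ are
\[
\weight\xi^2\partial_{\xi_j}g\qquad\text{and}\qquad\big(\weight\xi^2-2i\hbar\,\xi\cdot\nabla_x-\hbar^2\Delta_x\big)\partial_{\xi_j}g .
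\]
Both are bounded in $H^1$ by $C\Nrm{g}{H^4_2}$. Since $\Nrm{\chi_{s,j}}{L^\infty}\le1$ and $\Nrm{\chi_{s,j}}{L^3}\le C/s$, Inequality~\eqref{eq:multiplier} with $q=\infty$ and with $q=3$ gives
\[
\Nrm{\chi_{s,j}D_j\opm}{\cL^2}+\Nrm{\opm D_j\chi_{s,j}}{\cL^2}\le C\min(1,s^{-1})\Nrm{g}{H^4_2}.
\]
As $\int_0^\infty s^{-1/2}\min(1,s^{-1})\dd s=4$, the integral in \eqref{eq:Laplace} converges in $\cL^1$, and \eqref{eq:trace} follows.
\end{proof}

\section{Semiclassical limit in \texorpdfstring{$\cL^2$}{L2} Schatten norm}

It remains to return from square roots to densities, and to check that $N$ is finite.

\subsection{Estimates on the quantization}\label{sec:symbols}

\begin{proof}[Proof of Lemma~\ref{lem:symbols}]
We use the classical expansion in phase space translations (see \cite[Chapter~2]{Folland}). Write $a(z)=\int\hat a(\zeta)e^{2\pi i\zeta\cdot z}\dd\zeta$ with $\zeta=(k,l)$, and define the unitary operators $T_\zeta\varphi(x)=e^{2\pi ik\cdot x}\varphi(x+hl)$. Then
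\[
\Op(a)=\int\hat a(\zeta)\,T_\zeta\dd\zeta,\qquad\op_a=\int e^{i\pi hk\cdot l}\,\hat a(\zeta)\,T_\zeta\dd\zeta,\qquad T_\zeta T_{\zeta'}=e^{2\pi ihl\cdot k'}\,T_{\zeta+\zeta'} .
\]
The first formula gives \eqref{eq:bounded}, since $\Nrm{\hat a}{L^1}\le C\Nrm{a}{H^4}$ in dimension six. The second gives \eqref{eq:Weyl}, by \eqref{eq:Plancherel} and the inequality $|e^{i\theta}-1|\le|\theta|$. By the third, $\Op(a)^2=\Op(b)$ with
\[
|\hat b-\hat a*\hat a|\le2\pi h\,G*G,\qquad G(\zeta)=|\zeta|\,|\hat a(\zeta)| .
\]
As $\weight\zeta^{-2}\in L^4(\R^6)$, the Young and H\"older inequalities yield
\[
\Nrm{b-a^2}{L^2}\le2\pi h\Nrm{G}{L^{4/3}}^2\le C\hbar\Nrm{a}{H^3}^2 .
\]
Finally, $H^4(\R^6)$ is an algebra, so \eqref{eq:Weyl} applied to $a^2$ completes the proof of \eqref{eq:square}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
With the notation of Proposition~\ref{prop:stability},
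\begin{equation}\label{eq:split}
\op-\op_f=vu+uw+(w^2-\op_f).
\end{equation}
By \eqref{eq:bounded} and \eqref{eq:square},
\[
\Nrm{f_{\op}-f}{L^2}=\Nrm{\op-\op_f}{\cL^2}\le(M+CN)\Nrm{u}{\cL^2}+C\hbar N^2 .
\]
By \eqref{eq:Weyl}, $\Nrm{u(0)}{\cL^2}\le\varepsilon+C\hbar N$. Proposition~\ref{prop:stability} now gives \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:regularity} below, there is a continuous function $N$, depending only on $f^\init$, with $\sup_{s\le t}\Nrm{\sqrt{f(s)}}{H^4_2}\le N(t)$. Let $M=\cC_\infty^{1/2}$. For $\hbar\le1$, we apply Theorem~\ref{thm:explicit} on $[0,t]$ and use $M+CN\le Me^{CN/M}$. This gives \eqref{eq:main} with $N=N(t)$ and
\[
\Lambda=CN/M+CtN(M+N),\qquad C_1=CN(1+t+tN^2),\qquad C_2=CN^2 .
\]
For $\hbar>1$, the same bound holds, provided $C\ge2$, because
\[
\Nrm{f_{\op}-f}{L^2}\le M\big(\Nrm{\sqrt{\op^\init}}{\cL^2}+\Nrm{\sqrt{f^\init}}{L^2}\big)\le M(\varepsilon+2N).\qedhere
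\]
\end{proof}

\begin{remark}
One can also have $\Lambda(0)=0$, with the prefactor $2\,\cC_\infty^{1/2}$. Let $\widetilde w$ be the T\"oplitz quantization of $\sqrt f$, that is, the Weyl quantization of $e^{\hbar\Delta_z/4}\sqrt f$. It satisfies $\Nrm{\widetilde w}{\cL^\infty}\le\Nrm{\sqrt f}{L^\infty}\le\cC_\infty^{1/2}$ (see \cite{LionsPaul}), and $\Nrm{w-\widetilde w}{\cL^2}\le C\hbar N$ by \eqref{eq:Weyl}. Writing $uw=u\widetilde w+u(w-\widetilde w)$ in \eqref{eq:split}, we get
\[
\Nrm{f_{\op}-f}{L^2}\le2\,\cC_\infty^{1/2}\Nrm{u}{\cL^2}+C\hbar N(\cC_\infty^{1/2}+N).
\]
The same comparison shows that $\varepsilon$ may be replaced by $\Nrm{\sqrt{\op^\init}-\widetilde w(0)}{\cL^2}$, which is the initial error used in \cite[Theorem~1.2]{CLS}.
\end{remark}

\subsection{Propagation of regularity}\label{sec:regularity}
The last ingredient concerns only the classical equation. It is a standard bootstrap along characteristics, which we include because it is needed for $\sqrt f$ rather than for $f$.

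\begin{prop}\label{prop:regularity}
If $\sqrt{f^\init}\in W^{4,\infty}_4\cap H^4_4$, then $\sup_{t\in[0,T]}\Nrm{\sqrt{f(t)}}{H^4_4}<\infty$ for every $T>0$.
\end{prop}

\begin{proof}
All bounds below are uniform on $[0,T]$, with constants depending on $T$ and $f^\init$. We have $f^\init\in W^{4,\infty}_8$ and $\weight\xi^8f^\init\in L^1$. By Section~\ref{sec:solutions}, $\rho_f$ is bounded in $L^1\cap L^\infty$, so $E_f$ is bounded and log-Lipschitz. Consequently $f(t)=f^\init\circ Z_t$, where the backward characteristic flow $Z_t=(X_t,\Xi_t)$ preserves Lebesgue measure and satisfies, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:flow}
|\Xi_t(x,\xi)-\xi|\le C_0,\qquad|Z_t(z)-Z_t(z')|\le C|z-z'|^\gamma\quad\text{if }|z-z'|\le1 .
\end{equation}
Let $(P_k)$ be the following property: the derivatives of $Z_t$ of orders $1$ to $k$ are bounded, and those of orders $0$ to $k$ satisfy the H\"older estimate in \eqref{eq:flow}. Thus $(P_0)$ holds.

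Assume $(P_k)$ for some $k\le3$. On the convex set $\R^3\times\overline B(\xi,C_0)$, which contains $Z_t(\R^3\times\{\xi\})$, the derivatives of $f^\init$ up to order four are bounded by $C\weight\xi^{-8}$. The chain rule therefore gives
\[
\Nrm{f(t,\cdot,\xi)}{C^{k,\gamma}(\R^3)}\le C\weight\xi^{-8}.
\]
Hence $\rho_f$ is bounded in $L^1\cap C^{k,\gamma}$, and $E_f$ is bounded in $C^{k+1,\gamma}$ by Schauder's estimate. Differentiating the characteristic equations $k+1$ times and applying Gr\"onwall's lemma, we obtain $(P_{k+1})$.

So $(P_4)$ holds. Since $\sqrt{f(t)}=\sqrt{f^\init}\circ Z_t$ and $\weight\xi\le C\weight{\Xi_t}$, we have for $|\alpha|\le4$
\[
\weight\xi^4\big|\partial^\alpha\sqrt{f(t)}\big|\le C\sum_{|\beta|\le4}\Big(\weight\xi^4\big|\partial^\beta\sqrt{f^\init}\big|\Big)\circ Z_t .
\]
We conclude by taking $L^2$ norms, as $Z_t$ preserves measure.
\end{proof}

\begin{thebibliography}{99}

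\bibitem{APPP}
A.~Athanassoulis, T.~Paul, F.~Pezzotti, and M.~Pulvirenti.
Strong semiclassical approximation of Wigner functions for the Hartree dynamics.
\emph{Rend. Lincei Mat. Appl.}, 22(4):525--552, 2011.

\bibitem{BPSS}
N.~Benedikter, M.~Porta, C.~Saffirio, and B.~Schlein.
From the Hartree dynamics to the Vlasov equation.
\emph{Arch. Ration. Mech. Anal.}, 221(1):273--334, 2016.

\bibitem{BCZR}
D.~I. Bondar, R.~Cabrera, D.~V. Zhdanov, and H.~A. Rabitz.
Wigner phase space distribution as a wave function.
arXiv:1202.3628, 2012.

\bibitem{Castella}
F.~Castella.
$L^2$ solutions to the Schr\"odinger--Poisson system: existence, uniqueness, time behaviour, and smoothing effects.
\emph{Math. Models Methods Appl. Sci.}, 7(8):1051--1083, 1997.

\bibitem{CLS}
J.~J. Chong, L.~Lafleche, and C.~Saffirio.
On the $L^2$ rate of convergence in the limit from the Hartree to the Vlasov--Poisson equation.
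\emph{J. \'Ec. polytech. Math.}, 10:703--726, 2023.
Statement numbers refer to the arXiv preprint of 2022.

\bibitem{CY}
J.~J. Chong and Z.~You.
A gauge-covariant semiclassical limit from the magnetic Hartree--Fock equation to the magnetic Vlasov--Poisson equation.
arXiv:2609.16511, 2026.

\bibitem{Folland}
G.~B. Folland.
\emph{Harmonic Analysis in Phase Space}.
Princeton University Press, 1989.

\bibitem{GP}
F.~Golse and T.~Paul.
The Schr\"odinger equation in the mean-field and semiclassical regime.
\emph{Arch. Ration. Mech. Anal.}, 223(1):57--94, 2017.

\bibitem{HH}
S.~Hadama and Y.~Hong.
Strong semiclassical limit of the scattering states for the Hartree equation.
arXiv:2612.11215, 2026.

\bibitem{Laf}
L.~Lafleche.
Propagation of moments and semiclassical limit from Hartree to Vlasov equation.
\emph{J. Stat. Phys.}, 177(1):20--60, 2019.

\bibitem{LS}
L.~Lafleche and C.~Saffirio.
Strong semiclassical limits from Hartree and Hartree--Fock to Vlasov--Poisson equations.
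\emph{Anal. PDE}, 16(4):891--926, 2023.

\bibitem{LSreview}
L.~Lafleche and C.~Saffirio.
Uniqueness criteria for the Vlasov--Poisson system and applications to semiclassical analysis.
arXiv:2303.10634, 2023.

\bibitem{LW}
H.~Liang and Z.~Wang.
Purified projection method and Uhlmann fidelity for mixed Hartree dynamics.
arXiv:2605.28685, 2026.

\bibitem{LionsPaul}
P.-L. Lions and T.~Paul.
Sur les mesures de Wigner.
\emph{Rev. Mat. Iberoam.}, 9(3):553--618, 1993.

\bibitem{LP}
P.-L. Lions and B.~Perthame.
Propagation of moments and regularity for the 3-dimensional Vlasov--Poisson system.
\emph{Invent. Math.}, 105(2):415--430, 1991.

\bibitem{Loeper}
G.~Loeper.
Uniqueness of the solution to the Vlasov--Poisson system with bounded density.
\emph{J. Math. Pures Appl.}, 86(1):68--79, 2006.

\bibitem{MM}
P.~A. Markowich and N.~J. Mauser.
The classical limit of a self-consistent quantum Vlasov equation.
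\emph{Math. Models Methods Appl. Sci.}, 3(1):109--124, 1993.

\bibitem{PRSS}
M.~Porta, S.~Rademacher, C.~Saffirio, and B.~Schlein.
Mean field evolution of fermions with Coulomb interaction.
\emph{J. Stat. Phys.}, 166(6):1345--1364, 2017.

\bibitem{Saf}
C.~Saffirio.
From the Hartree equation to the Vlasov--Poisson system: strong convergence for a class of mixed states.
\emph{SIAM J. Math. Anal.}, 52(6):5533--5553, 2020.

\bibitem{Smith}
M.~Smith.
The semiclassical limit from Hartree to Vlasov at positive density: strong uniform-in-time convergence and scattering.
arXiv:2607.22490, 2026.

\bibitem{Uhlmann}
A.~Uhlmann.
The ``transition probability'' in the state space of a $*$-algebra.
\emph{Rep. Math. Phys.}, 9(2):273--279, 1976.

\end{thebibliography}

\end{document}
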